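\documentclass{amsart}

\usepackage[a4paper,outer=3.3cm,inner=3.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\setlist[enumerate]{label=\arabic*.}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Oone}{\O^\times_1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dmd}{\diamondsuit}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
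\newcommand{\an}{{\mathrm{an}}}
\newcommand{\qp}{{\mathrm{qp}}}
\newcommand{\uPic}{\mathbf{Pic}}
\newcommand{\wtOm}{\widetilde{\Omega}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\SmRig}{SmRig}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\HTlog}{HTlog}
\DeclareMathOperator{\id}{id}

\title[The Diamantine Picard Comparison Theorem]{A short proof of the\\ Diamantine Picard Comparison Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper rigid space over a perfectoid extension of $\Q_p$. Heuer proved that the rigid Picard functor of $X$ determines its \'etale Picard functor on perfectoid spaces, and that the $v$-Picard functor is an extension of a vector group by the latter. We give a short proof of the full theorem. One pointwise approximation lemma, used twice, turns both multiplicative comparisons into additive ones. The obstruction to descending a line bundle to a smooth rigid base then vanishes because $d\log\circ\exp=d$.
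\end{abstract}

\maketitle

\section{Introduction}

A moduli problem in $p$-adic geometry can be tested on rigid spaces or on perfectoid spaces, and there is no formal reason why one answer should determine the other. For line bundles on a smooth proper rigid space it does, by Heuer's Diamantine Picard Comparison Theorem \cite[Theorem~2.7]{Pic}. This result is the starting point of the moduli-theoretic approach to the $p$-adic Simpson correspondence. The purpose of this note is to prove it by a short argument.

Fix a perfectoid field $K$ over $\Q_p$ and a smooth proper rigid space $\pi\colon X\to\Spa(K)$. The theorem compares the rigid Picard functor $\uPic_{X,\et}$ with its \'etale counterpart $\uPic^\dmd_{X,\et}$ on perfectoid spaces, and then compares this with the $v$-topological version $\uPic^\dmd_{X,v}$. We know of the following earlier arguments.
\begin{enumerate}
\item The proof in \cite{Pic} breaks $\O^\times$ into the pieces $\mu_{p^\infty}$, $\O$ and $\O^\times/(1+\m\O^+)$, and compares three kinds of higher direct images of each piece. It requires an approximation theorem for \'etale cohomology along tilde-limits, a K\"unneth formula for $\mathbb F_p$, the computation of $\pi_\ast$ of the third piece, and the cohomology of the universal pro-finite-\'etale cover of $X$.
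\item Heuer later computed the local difference between \'etale and $v$-torsors under general rigid groups \cite{Tors,Mod}, and proved a version of the second comparison on rigid test objects \cite[Theorem~2.4]{Simpson}.
\item Building on this, Gerth \cite[\S1.2]{Gerth} reproved the second comparison as a special case of the degeneration of a Hodge--Tate spectral sequence with coefficients in a rigid group.
\end{enumerate}
To our knowledge, the first comparison has so far had only its original proof.

\subsection{The \'etale diamantine Picard functor}
We prove the first comparison before sheafification.

\begin{Theorem}\label{t:intro-et}
For every affinoid perfectoid space $Y$ over $K$, pullback is an isomorphism
\[\varinjlim_{Y\to Z}\Pic(X\times Z)\longrightarrow\Pic(X\times Y),\]
where $Y\to Z$ runs through all morphisms to smooth affinoid rigid spaces. Consequently $(\uPic_{X,\et})^\dmd=\uPic^\dmd_{X,\et}$.
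\end{Theorem}

For this we write $Y=\varprojlim Z_i$ in such a way that $\varinjlim\O(Z_i)\to\O(Y)$ is surjective, say with kernel $I$. The relative cohomology of $X\times Y\to (X\times Z_i)_i$ turns out to be the same for $\O^\times$ as for $\O$, namely $H^\ast(X,\O)\otimes_K I$. Differentiating along the $Z_i$ shows that all boundary maps vanish, which leaves an exact sequence
\begin{equation}\label{eq:key}
0\to H^1(X,\O)\otimes_K I\to\varinjlim_i\Pic(X\times Z_i)\to\Pic(X\times Y)\to0.
\end{equation}
Theorem~\ref{t:intro-et} follows at once. This argument takes place in the analytic topology and uses no $p$-adic Hodge theory.

\subsection{The $v$-Picard functor}
The second comparison is the following.

\begin{Theorem}\label{t:intro-v}
On perfectoid spaces over $K$ there is a natural exact sequence of \'etale sheaves
\[0\to\uPic^\dmd_{X,\et}\to\uPic^\dmd_{X,v}\to H^0(X,\Omega^1_X\{-1\})\otimes_K\G_a\to0.\]
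If one of $\uPic_{X,\et}$, $\uPic^\dmd_{X,\et}$, $\uPic^\dmd_{X,v}$ is represented by a rigid group, then all three are.
\end{Theorem}

Left exactness comes from the same approximation lemma as \eqref{eq:key}, and right exactness is checked at geometric points of the base. Sequence \eqref{eq:key} also computes the tangent spaces, without any representability assumption.

\subsection{What is taken from earlier work}
The principle that the quotient of a rigid group by an open subgroup is insensitive to completion is due to Heuer \cite[\S2]{LB}, \cite[Proposition~1.6]{Tors}. So is its use in the Leray sequence: Corollary~\ref{c:Rnu} and Proposition~\ref{p:HTlog} are versions of results in \cite{LB}, \cite[Theorem~1.7]{Tors} and \cite{Mod}. The construction of $v$-line bundles from characters comes from \cite{LB}, and the approximation by open subsets of balls from \cite[proof of Proposition~14.7]{Dia} and \cite[Proposition~3.17]{Pic}. The additive results of \S\ref{s:O} are known \cite[\S4.1]{Pic}, \cite[\S2]{Mod}. Our deductions of the splitting, of Lemma~\ref{l:descent} and of representability follow the plan of \cite[\S5]{Pic}. We prove all of these here, to the extent that we need them.

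The main new step is \eqref{eq:key} with its proof by relative cohomology and differentiation. It is an analogue of the smoothness of Picard schemes in characteristic zero, for which see \cite{Mum}. The second simplification is to verify the approximation principle on residue fields, which makes it unnecessary to follow tilde-limits through rational localisations.

\subsection*{Notation}
We fix any ring of integral elements $K^+\subseteq K$ and write $\Spa(K)$ for $\Spa(K,K^+)$. Rigid spaces are adic spaces locally of topologically finite type over this base, and all products are formed over it. The ideal of topologically nilpotent elements is $\m$. The closed unit polydisc is $\B^d$, and $\G_a^+$ is $\B^1$ as an additive group. We put $\Oone=1+\m\O^+$ and $\wtOm^j=\Omega^j\{-j\}$, where the braces denote the Breuil--Kisin--Fargues twist.

An affinoid adic space is \emph{toric} if it has a map to $\T^d\times Y$ that is a composition of rational embeddings and finite \'etale maps. Here $\T^d$ is the affinoid torus and $Y$ is affinoid perfectoid. As in \cite{Mod}, a space covered by toric ones is called \emph{smoothoid}. Examples are smooth rigid spaces and their products with perfectoid spaces. Smoothoid spaces are sousperfectoid \cite[\S6.3]{SW}.

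For such a space $W$ we write $W_\qp$ for the quasi-pro-\'etale site of its diamond and $\nu\colon W_\qp\to W_\et$ for the projection. We put $\Pic(W)=H^1_\an(W,\O^\times)$ and $\Pic_v(W)=H^1_v(W,\O^\times)$.

\section{The diamantine Picard functors}

\subsection{Definition of the three functors}\label{s:def}
Let $\SmRig_K$ and $\Perf_K$ be the categories of smooth rigid spaces and of perfectoid spaces over $K$. We consider the following sheafifications:
\[
\begin{array}{lll}
\uPic_{X,\et} & \text{of } Z\mapsto H^1_\et(X\times Z,\O^\times) & \text{on }\SmRig_{K,\et},\\[2pt]
\uPic^\dmd_{X,\et} & \text{of } Y\mapsto H^1_\et(X\times Y,\O^\times) & \text{on }\Perf_{K,\et},\\[2pt]
\uPic^\dmd_{X,v} & \text{of } Y\mapsto H^1_v(X\times Y,\O^\times) & \text{on }\Perf_{K,v}.
\end{array}
\]
By Lemma~\ref{l:nuO} below, it does not matter whether $X\times Y$ is read as an adic space or as a diamond.

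The diamondification $F^\dmd$ of a sheaf $F$ on $\SmRig_{K,\et}$ is obtained by taking the inverse image to the big \'etale site of locally spatial diamonds and restricting to $\Perf_K$. Thus it is the \'etale sheafification of $Y\mapsto\varinjlim_{Y\to Z}F(Z)$. If $F$ is represented by $Z$, then $F^\dmd=Z^\dmd$. By the universal property of the inverse image, we may restrict to affinoid $Z$ in this formula, and we may replace $F$ by any presheaf that sheafifies to it. Pullback of line bundles therefore gives a map $(\uPic_{X,\et})^\dmd\to\uPic^\dmd_{X,\et}$.

\subsection{The Comparison Theorem}
Put $A=H^0(X,\wtOm^1_X)$ and $\cA=A\otimes_K\G_a$. The additive model for the theorem is the Hodge--Tate sequence
\begin{equation}\label{eq:HT}
0\to H^1_\an(X,\O)\to H^1_v(X,\O)\xrightarrow{\HT}A\to0,
\end{equation}
which we recall in Proposition~\ref{p:HT}. The tangent space of an abelian sheaf $F$ on $\Perf_{K,\et}$ is by definition $T_0F=\Hom(\G_a^+,F)[\tfrac1p]$. Fix a rational number $\alpha>\frac1{p-1}$ such that $K$ contains an element $p^\alpha$ of absolute value $|p|^\alpha$.

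\begin{Theorem}[{Heuer, \cite[Theorem~2.7]{Pic}}]\label{t:main}
For every smooth proper rigid space $X$ over $\Spa(K,K^+)$ the following hold.
\begin{enumerate}
\item Pullback identifies $(\uPic_{X,\et})^\dmd$ with $\uPic^\dmd_{X,\et}$.
\item On $\Perf_{K,\et}$ we have, functorially in $X$, an exact sequence
\begin{equation}\label{eq:main}
0\to\uPic^\dmd_{X,\et}\to\uPic^\dmd_{X,v}\xrightarrow{\HTlog}\cA\to0.
\end{equation}
Applying $T_0$ to it gives \eqref{eq:HT}.
\item Let $\cA^+\subseteq\cA$ be the image of $H^1_v(X,\O^+)\otimes p^\alpha\G_a^+$ under $\HT$. This is a bounded open subgroup, and \eqref{eq:main} splits over it.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{c:rep}
The sheaf $(\uPic_{X,\et})^\dmd$ is a $v$-sheaf. A rigid group represents $\uPic_{X,\et}$ if and only if it represents $\uPic^\dmd_{X,\et}$. Such a group exists if and only if $\uPic^\dmd_{X,v}$ is represented by a rigid group.
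\end{Corollary}

\subsection{Outline of the proof and results used}
Section~\ref{s:approx} contains the approximation lemma. In \S\ref{s:coh} we compute cohomology with coefficients in $\O$ and use the lemma to pass to $\O^\times$. The theorem is deduced in \S\ref{s:proof}. Apart from some general facts quoted where they occur, we rely on the following.

\begin{enumerate}[label=(\Alph*)]
\item\label{F:dia} \emph{Diamonds.} An analytic adic space over $K$ and its diamond have the same topological space and the same \'etale site. Every abelian \'etale sheaf $F$ satisfies $F=R\nu_\ast\nu^{-1}F$. If $W=\varprojlim W_i$ is a cofiltered limit of spatial diamonds, then $|W|=\varprojlim|W_i|$, and $H^n_\et(W,F)=\varinjlim H^n_\et(W_i,F)$ for $F$ pulled back from some $W_i$. See \cite[15.6, 14.8, 11.22, 14.9]{Dia}.

\item\label{F:acyc} \emph{Acyclicity.} On affinoid rigid spaces and on toric spaces, vector bundles correspond to finite projective modules and are acyclic, in both the analytic and the \'etale topology \cite[Theorem~8.2.22]{KL}. On an affinoid perfectoid space, the higher $v$-cohomology of $\O$ vanishes and that of $\O^+$ is killed by $\m$ \cite[Proposition~8.8]{Dia}, and $v$-line bundles are trivial locally in the analytic topology \cite[Lemma~17.1.8]{SW}. Since $W_\qp$ has a basis of affinoid perfectoids, it follows for smoothoid $W$ that
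\[\Pic(W)=H^1_\et(W,\O^\times),\quad \Pic_v(W)=H^1_\qp(W,\O^\times),\quad H^n_v(W,\O)=H^n_\qp(W,\O).\]

\item\label{F:ban} \emph{Finiteness and flatness.} Coherent cohomology of $X$ is finite-dimensional \cite{Kiehl}. For a $K$-Banach space $S$, the functor $-\hotimes_KS$ preserves exact complexes of Banach spaces \cite[\S3]{Gru}.

\item\label{F:HT} \emph{Additive Hodge--Tate theory.} On smooth rigid spaces there are functorial isomorphisms $R^j\nu_\ast\O=\wtOm^j$ \cite[Proposition~3.23]{Survey}, \cite[2.24--2.25]{LB}. Let $C$ be a complete algebraically closed extension of $K$, let $C^+\supseteq K^+$ be an open bounded valuation subring, and put $X_C=X\times\Spa(C,C^+)$. Then
\[H^1_\qp(X_C,\Z_p)\otimes_{\Z_p}C=H^1_\qp(X_C,\O)\]
by the Primitive Comparison Theorem \cite[Theorem~5.1]{Hodge}. For $C^+=\O_C$, the edge map $H^1_\qp(X_C,\O)\to H^0(X_C,R^1\nu_\ast\O)$ is surjective \cite[Theorem~13.3(ii)]{BMS}.
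\end{enumerate}

Kiehl's theorem and the formula for $R^j\nu_\ast\O$ are often stated for $K^+=\O_K$. The general case follows, because replacing $K^+$ by $\O_K$ does not change the rings of functions on affinoids, and so does not change the complexes that compute these cohomology groups.

\section{An approximation lemma}\label{s:approx}

\begin{Definition}
A \emph{rigid presentation} of an affinoid perfectoid space $Y$ is a cofiltered system of smooth affinoid rigid spaces $Z_i$ with compatible maps $Y\to Z_i$, such that $Y=\varprojlim Z_i$ as diamonds and $\varinjlim\O(Z_i)\to\O(Y)$ is surjective.
\end{Definition}

In this situation $|Y|=\varprojlim|Z_i|$. By compactness of the constructible topology, a quasi-compact open of $Z_i$ that contains the image of $Y$ contains the image of some $Z_j$.

\begin{Lemma}\label{l:pres}
Every map from an affinoid perfectoid space $Y=\Spa(R,R^+)$ to a smooth affinoid $Z_0$ is part of a rigid presentation.
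\end{Lemma}
\begin{proof}
A finite subset $J\subseteq R^+$ defines a map $Y\to Z_0\times\B^J$. Take all pairs $(J,Z)$ with $Z\subseteq Z_0\times\B^J$ a rational open containing the image of $Y$. With the projections as transition maps, they form a cofiltered system. The coordinate functions map onto $R^+$, so $\varinjlim\O(Z)\to R$ is surjective.

Compatible maps from an affinoid perfectoid $\Spa(S,S^+)$ to all $Z$ give a homomorphism $\varinjlim\O(Z)\to S$. If $f\in\O(Z)$ vanishes on $Y$, then the rational opens $\{|f|\le|p^n|\}$ of $Z$ belong to the system, so $f$ is sent to $\bigcap_np^nS^+=0$. The homomorphism thus factors uniquely through $R$. It sends $R^+$ into $S^+$, as one sees on the coordinate functions, and is therefore continuous. Hence the given maps come from a unique morphism $\Spa(S,S^+)\to Y$.
\end{proof}

We now treat two situations at once. Each consists of a site and a class of adic spaces, called \emph{models}, to which the objects of the site map. Let $F$ be a subsheaf of $\O$ represented by an open subspace of the affine line, for example $\O$, $p^n\O^+$, $\Oone$ or $\O^\times$.
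\begin{enumerate}[label=(\alph*)]
\item\label{s:a} The site is $(X\times Y)_\an$, where $Y=\varprojlim Z_i$ is a rigid presentation. The models are the open subspaces of the $X\times Z_i$. Writing $q_i\colon X\times Y\to X\times Z_i$ for the projections, we put $F^\dagger=\varinjlim q_i^{-1}F$.
\item\label{s:b} The site is $W_\qp$, where $W$ is smoothoid. The models are the adic spaces \'etale over $W$. We put $F^\dagger=\nu^{-1}F$.
\end{enumerate}
In both cases a section of $F^\dagger$ over $V$ is locally given by a map $V\to M$ to a model and an element of $F(M)$. Pulling back this element defines a map $F^\dagger\to F$.

Let $H=p^2\O^+$. It is a subgroup of $\O$, and we regard it also as a subgroup of $\Oone$ and of $\O^\times$ by means of the isomorphism $\exp\colon H\to1+p^2\O^+$.

\begin{Lemma}[Approximation]\label{l:approx}
Let $G$ be one of $\O$, $\Oone$, $\O^\times$. In both situations, the map $G^\dagger/H^\dagger\to G/H$ is an isomorphism.
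\end{Lemma}
\begin{proof}
Suppose that a function $f$ on a model $M$ pulls back to an element of $F(V)$. Then $V\to M$ factors through the open subspace $f^{-1}(F)$, which is again a model. Hence:
\begin{equation}\label{eq:open}
\text{a section of $\O^\dagger$ lies in $F^\dagger$ as soon as its image lies in $F$.}
\end{equation}
For $F=p^2\O^+$ and $F=1+p^2\O^+$ this proves injectivity.

For surjectivity, we claim that for every section $g$ of $\O$ and every $n$ there is locally a section $f$ of $\O^\dagger$ with $f-g\in p^n\O^+$. This settles the case $G=\O$. In the other two cases, locally $p^mg^{-1}\in\O^+$ for some $m$, and we take $n=m+2$. Then the image of $f$ lies in $g\cdot(1+p^2\O^+)\subseteq G$, and $f$ lies in $G^\dagger$ by \eqref{eq:open}.

The condition $|f-g|\le|p^n|$ is open, so it is enough to achieve it at one given point.

In situation \ref{s:a}, let $w\in U\times Y$ with $U\subseteq X$ a toric open. The stalk $\O^\dagger_w$ is a local ring, and its image in the completed residue field of $w$ is a subfield. This subfield contains the images of $\O(U)$ and of $\O(Y)$, the latter because $\varinjlim\O(Z_i)\to\O(Y)$ is onto. Since $\O(U\times Y)=\O(U)\hotimes_K\O(Y)$, it is dense.

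In situation \ref{s:b}, we may assume that $g$ is defined on a perfectoid $V\in W_\qp$. Let $v\colon\Spa(C,C^+)\to V$ be a geometric point over $w\in W$. Let $C_0\subseteq C$ be the completed algebraic closure of the residue field $k(w)$, and let $C_0^+=C_0\cap C^+$. Then $v$ factors through $V\times_W\Spa(C_0,C_0^+)$. This space is pro-\'etale over $\Spa(C_0,C_0^+)$, so its completed residue fields all equal $C_0$. Thus $g(v)\in C_0$, and there is $a\in C$ algebraic over $k(w)$ with $|a-g(v)|\le|p^n|$. Lift the minimal polynomial of $a$ to a monic polynomial over $\O_{W,w}$. Adjoining a root gives an \'etale map $M\to W$, a lift of $v$ to $V\times_WM$, and a function $f\in\O(M)$ with value $a$ at this lift.
\end{proof}

\begin{Corollary}\label{c:Rnu}
On a smoothoid space, both maps $R^1\nu_\ast\O\xleftarrow{\log}R^1\nu_\ast\Oone\to R^1\nu_\ast\O^\times$ are isomorphisms.
\end{Corollary}
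\begin{proof}
For each of the three groups $G$, Lemma~\ref{l:approx} and \ref{F:dia} show that $R\nu_\ast(G/H)$ is the quotient $G/H$ formed on the \'etale site. In particular $\nu_\ast G\to\nu_\ast(G/H)$ is surjective and $R^1\nu_\ast(G/H)=0$. So $R^1\nu_\ast H\to R^1\nu_\ast G$ is an isomorphism. The two maps in the statement are compatible with these isomorphisms.
\end{proof}

\section{Cohomology of products with $X$}\label{s:coh}

\subsection{Cohomology of $\O$}\label{s:O}

\begin{Lemma}\label{l:nuO}
On a smoothoid space, $\nu_\ast\O=\O$ and hence $\nu_\ast\O^\times=\O^\times$.
\end{Lemma}
\begin{proof}
Let $W$ be toric, with ring of functions $S$ and torus coordinates $T_1,\dots,T_d$. Extracting all $p$-power roots of the $T_j$ gives an affinoid perfectoid cover of $W$ with ring of functions $\widehat\bigoplus_mS\cdot T^m$, where $m$ runs through $(\Z[\frac1p]\cap[0,1))^d$. A section of $\nu_\ast\O$ over $W$ is an element $\sum s_mT^m$ of this ring that becomes invariant under $\Z_p(1)^d$ after extending scalars to the completion of $K(\mu_{p^\infty})$. For $m\ne0$ the group acts on $T^m$ by a non-trivial character, so $s_m=0$.
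\end{proof}

\begin{Lemma}\label{l:bc}
The natural map $H^n_\tau(X,\O)\otimes_K\O(Y)\to H^n_\tau(X\times Y,\O)$ is an isomorphism for all $n$ in the following cases:
\begin{enumerate}
\item $\tau\in\{\an,\et\}$, and $Y$ is a smooth affinoid or an affinoid perfectoid space;
\item $\tau=v$, and $Y$ is affinoid perfectoid.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $X$ is quasi-compact and quasi-separated, it has a hypercover $X_\bullet$ by finite disjoint unions of toric open subspaces (in case 1), or by affinoid perfectoid objects of $X_\qp$ (in case 2). By \ref{F:acyc}, the complex of Banach spaces $\O(X_\bullet)$ computes $H^\ast_\tau(X,\O)$, and $\O(X_\bullet\times Y)=\O(X_\bullet)\hotimes_K\O(Y)$ computes $H^\ast_\tau(X\times Y,\O)$. The spaces $H^n_\tau(X,\O)$ are finite-dimensional by \ref{F:ban}, combined in case 2 with $R^j\nu_\ast\O=\wtOm^j$. A choice of representing cocycles gives a map $\bigoplus_nH^n_\tau(X,\O)[-n]\to\O(X_\bullet)$ whose cone is an exact complex of Banach spaces. The cone stays exact after applying $-\hotimes_K\O(Y)$.
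\end{proof}

For smoothoid $W$, let $\HT\colon H^1_v(W,\O)\to H^0(W,R^1\nu_\ast\O)$ be the edge map of the Leray spectral sequence of $\nu$.

\begin{Proposition}\label{p:HT}
Let $Y$ be affinoid perfectoid. Pullback from $X$ induces an isomorphism $\cA(Y)\to H^0(X\times Y,R^1\nu_\ast\O)$, and the sequence
\[0\to H^1_\an(X\times Y,\O)\to H^1_v(X\times Y,\O)\xrightarrow{\HT}\cA(Y)\to0\]
is exact. It is obtained from \eqref{eq:HT} by applying $-\otimes_K\O(Y)$.
\end{Proposition}
\begin{proof}
By Lemma~\ref{l:nuO}, every smoothoid $W$ has a natural exact sequence
\[0\to H^1_\et(W,\O)\to H^1_v(W,\O)\to H^0(W,R^1\nu_\ast\O)\to H^2_\et(W,\O)\to H^2_v(W,\O).\]
The sequence for $X$, tensored with $\O(Y)$, maps to the sequence for $X\times Y$. This is an isomorphism by Lemma~\ref{l:bc} and the five lemma. So it suffices to prove that $\HT$ is surjective for a single non-empty $Y$. For $Y=\Spa(C,\O_C)$ this is \ref{F:HT}.
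\end{proof}

\subsection{Cohomology of $\O^\times$}
A class $\xi\in H^1_\an(X,H)$ defines a line bundle
\[E_\xi=\exp(t\xi)\in\Pic(X\times\B^1),\]
where $t$ is the coordinate of $\B^1$. It is trivial on $X\times\{0\}$. Note that $H^1_\an(X,H)[\frac1p]=H^1_\an(X,\O)$, because $X$ is quasi-compact and quasi-separated.

\begin{Proposition}\label{p:key}
Let $Y=\varprojlim Z_i$ be a rigid presentation, and let $I$ be the kernel of $\varinjlim\O(Z_i)\to\O(Y)$. There is an exact sequence
\[0\to H^1_\an(X,\O)\otimes_KI\xrightarrow{e}\varinjlim\Pic(X\times Z_i)\to\Pic(X\times Y)\to0.\]
Every $f\in I$ defines a map $Z_i\to\B^1$ for large $i$, and $e(\xi\otimes f)=f^\ast E_\xi$ for $\xi\in H^1_\an(X,H)$.
\end{Proposition}
\begin{proof}
We work in situation \ref{s:a}, and write $H^n(-)$ for cohomology on $(X\times Y)_\an$. By \ref{F:dia}, $|X\times Y|$ is the limit of the spectral spaces $|X\times Z_i|$. Cohomology commutes with such limits \cite[Tag 0A37]{Stacks}, that is,
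\[H^n(F^\dagger)=\varinjlim H^n_\an(X\times Z_i,F).\]

\emph{Step 1: relative cohomology.} Let $D(G)$ be the complex $[G^\dagger\to G]$ in degrees $0$ and $1$. It sits in a distinguished triangle $D(G)\to G^\dagger\to G$. By Lemma~\ref{l:approx}, both maps
\[D(\O)\longleftarrow D(H)\xrightarrow{\ \exp\ }D(\O^\times)\]
are quasi-isomorphisms. By Lemma~\ref{l:bc}, the map $H^n(\O^\dagger)\to H^n(\O)$ is surjective for all $n$, with kernel $H^n_\an(X,\O)\otimes I$. This kernel is therefore $H^n(D(\O))$. The triangle for $\O^\times$ now gives a long exact sequence
\[\dots\to H^n_\an(X,\O)\otimes I\xrightarrow{e_n}H^n(\O^{\times\dagger})\to H^n(\O^\times)\to H^{n+1}_\an(X,\O)\otimes I\xrightarrow{e_{n+1}}\cdots.\]
We put $e=e_1$. For exactness it remains to show that the $e_n$ are injective.

\emph{Step 2: differentiation.} Let $\Omega^\dagger=\varinjlim q_i^{-1}\Omega^1_{X\times Z_i/X}$. As $\Omega^1(Z_i)$ is finite projective over $\O(Z_i)$, Lemma~\ref{l:bc} gives $H^n(\Omega^\dagger)=H^n_\an(X,\O)\otimes\varinjlim\Omega^1(Z_i)$. The square
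\[
\begin{tikzcd}
H^\dagger\arrow[r,"\exp"]\arrow[d,hook]&\O^{\times\dagger}\arrow[d,"d\log"]\\
\O^\dagger\arrow[r,"d"]&\Omega^\dagger
\end{tikzcd}
\]
commutes, so $d\log\circ e_n$ is the map
\[\id\otimes d\colon H^n_\an(X,\O)\otimes I\to H^n_\an(X,\O)\otimes\varinjlim\Omega^1(Z_i).\]
It suffices to see that $d$ is injective on $I$. Let $f\in\O(Z_i)$ satisfy $f|_Y=0$ and $df=0$. Since $K$ has characteristic zero, the Taylor series of $f$ at a classical point is constant. So on each connected component of $Z_i$ the function $f$ is either zero or a unit. The components where it is zero contain the image of $Y$, and hence the image of some $Z_j$. Thus $f=0$ in $I$.

\emph{Step 3: the formula for $e$.} Let $f\in I$. The locus $|f|\le1$ contains the image of $Y$, so $f\in\O^+(Z_i)$ for large $i$. Multiplication by $f$ maps $H^\dagger$ into the kernel of $H^\dagger\to H$, and thus defines a morphism of complexes $H^\dagger\to D(H)$. The image of $\xi$ in $H^1(D(H))$ maps to $\xi\otimes f$ in $H^1(\O^\dagger)$ and to $\exp(f\xi)=f^\ast E_\xi$ in $H^1(\O^{\times\dagger})$.
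\end{proof}

We now turn to the $v$-topology.

\begin{Proposition}\label{p:HTlog}
For smoothoid $W$ there is an exact sequence, functorial in $W$,
\[0\to\Pic(W)\to\Pic_v(W)\xrightarrow{\HTlog}H^0(W,R^1\nu_\ast\O).\]
On classes coming from $H^1_\qp(W,\Oone)$, the last map is $\HT\circ\log$.
\end{Proposition}
\begin{proof}
This is the Leray sequence of $\nu$ for $\O^\times$, rewritten using Lemma~\ref{l:nuO} and Corollary~\ref{c:Rnu}.
\end{proof}

\begin{Lemma}\label{l:lift}
Let $Y$ be affinoid perfectoid. \'Etale-locally on $Y$, every $\xi\in H^1_\qp(X\times Y,\O)$ is the logarithm of a class in $H^1_\qp(X\times Y,\Oone)$.
\end{Lemma}
\begin{proof}
First let $Y=\Spa(C,C^+)$ be a geometric point. By \ref{F:HT} we can write $\xi=\sum_kc_k\chi_k$ with $c_k\in C$ and $\chi_k\in H^1_\qp(X_C,\Z_p)$. Choose $u_k\in\Oone(Y)$ with $\log u_k=c_k$. Push $\chi_k$ forward along $\Z_p\to\Oone$, $a\mapsto u_k^a$. The product of the resulting classes has logarithm $\xi$.

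In general, the logarithm sequence $1\to\mu_{p^\infty}\to\Oone\to\O\to0$ and \ref{F:dia} place the obstruction to lifting $\xi$ in $H^2_\et(X\times Y,\mu_{p^\infty})$. For $y\in Y$, the limit of the affinoid \'etale neighbourhoods $Y'$ of a geometric point over $y$ has the form $\Spa(C,C^+)$. We have just seen that the obstruction vanishes on $X_C=\varprojlim X\times Y'$. By \ref{F:dia} it vanishes on some $X\times Y'$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{The \'etale comparison}
\begin{proof}[Proof of Theorem~\ref{t:intro-et} and of Theorem~\ref{t:main}.1]
Surjectivity in Theorem~\ref{t:intro-et} follows from Lemma~\ref{l:pres} and Proposition~\ref{p:key}.

Since smooth affinoids are closed under products, an element of the kernel is represented by a single map $Y\to Z_0$ and a line bundle $L$ on $X\times Z_0$. Extend $Y\to Z_0$ to a rigid presentation. By Proposition~\ref{p:key}, the pullback of $L$ to some $X\times Z_i$ is a tensor product of bundles $f^\ast E_\xi$, where each $f\colon Z_i\to\B^1$ vanishes on $Y$. In the colimit we have
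\[(Y\to Z_i,\ f^\ast E_\xi)=(Y\xrightarrow{0}\B^1,\ E_\xi)=(Y\to\Spa(K),\ E_\xi|_{X\times\{0\}})=0.\]
This proves Theorem~\ref{t:intro-et}. By \S\ref{s:def}, its sheafification is Theorem~\ref{t:main}.1.
\end{proof}

\begin{Remark}
Unlike \cite[\S2.1 and Proposition~3.17]{Pic}, we have not used that $F\mapsto F^\dmd$ is exact, or that the category of all maps $Y\to Z$ is cofiltered. The latter can in fact fail. Let $Y$ consist of two perfectoid discs with coordinates $s$ and $t$, glued at the origin. Then $st=0$ on $Y$. But $(s,t)\colon Y\to\B^2$ does not factor through a smooth affinoid on which $st=0$, because $Y$ is connected and the functions on a connected smooth affinoid form a domain.
\end{Remark}

\subsection{The exact sequence}
We call $X$ \emph{pointed} if $\O(X)=K$ and a section $x\colon\Spa(K)\to X$ is given. There is a finite Galois extension $K'|K$ over which $X$ becomes a disjoint union of pointed spaces: choose enough classical points, and extend them to sections by properness. Picard functors turn finite disjoint unions into products. So for any assertion that is \'etale-local on $\Spa(K)$, we may assume that $X$ is pointed.

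In that case, let $\Pic(X\times T,x)$ and $\Pic_v(X\times T,x)$ be the kernels of restriction to $x\times T$. By Lemma~\ref{l:bc} in degree $0$, a line bundle with a trivialisation along $x\times T$ has no non-trivial automorphisms. These kernels are therefore sheaves in $T$, for the \'etale and the $v$-topology respectively. Their complements $\Pic(T)$ and $\Pic_v(T)$ sheafify to zero in the respective topology. Hence
\begin{equation}\label{eq:rigidify}
\uPic_{X,\et}(Z)=\Pic(X\times Z,x),\qquad\Mor(T,\uPic^\dmd_{X,v})=\Pic_v(X\times T,x)
\end{equation}
for smooth rigid spaces $Z$ and locally spatial diamonds $T$.

\begin{proof}[Proof of the exactness of \eqref{eq:main}]
On $\Perf_K$, the presheaf $Y\mapsto\Pic_v(Y)$ already vanishes after \'etale sheafification, by \ref{F:acyc}. So \eqref{eq:rigidify} shows that $\uPic^\dmd_{X,v}$ is the \emph{\'etale} sheafification of $Y\mapsto\Pic_v(X\times Y)$, first for pointed $X$ and then in general. For affinoid perfectoid $Y$, Propositions~\ref{p:HT} and~\ref{p:HTlog} give an exact sequence
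\[0\to\Pic(X\times Y)\to\Pic_v(X\times Y)\xrightarrow{\HTlog}\cA(Y),\]
functorial in $X$ and $Y$. Every element of $\cA(Y)$ has the form $\HT(\xi)$ by Proposition~\ref{p:HT}. By Lemma~\ref{l:lift} it lies in the image of $\HTlog$ \'etale-locally on $Y$. Now sheafify.
\end{proof}

\subsection{Tangent spaces}
\begin{Lemma}\label{l:descent}
For smooth rigid $Z$, the map $\uPic_{X,\et}(Z)\to\Mor(Z^\dmd,\uPic^\dmd_{X,\et})$ is bijective.
\end{Lemma}
\begin{proof}
Both sides are \'etale sheaves in $Z$, so we may assume that $Z$ is affinoid and $X$ is pointed. By \eqref{eq:main} and \eqref{eq:rigidify}, the target consists of those $L\in\Pic_v(X\times Z,x)$ for which $\HTlog(L|_{X\times Y})=0$ for all affinoid perfectoid $Y\to Z$. For such an $L$, consider
\[\HTlog(L)\in H^0(X\times Z,\wtOm^1)=\big(A\otimes_K\O(Z)\big)\oplus\wtOm^1(Z).\]
The second component vanishes because $L$ is trivial on $x\times Z$. The first then vanishes on a perfectoid cover of $Z$, so it is zero too. By Proposition~\ref{p:HTlog} for $X\times Z$, the target is thus $\Pic(X\times Z,x)$.
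\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}.2]
Send a class $\xi$ in $H^1_\an(X,H)$ or $H^1_\qp(X,H)$ to the homomorphism $t\mapsto\exp(t\xi)$ on $\G_a^+$, and invert $p$. Since $\HTlog(\exp(t\xi))=t\HT(\xi)$, we obtain a commutative diagram with exact rows
\[
\begin{tikzcd}
0\arrow[r]&H^1_\an(X,\O)\arrow[r]\arrow[d,"\epsilon"]&H^1_v(X,\O)\arrow[r]\arrow[d]&A\arrow[r]\arrow[d]&0\\
0\arrow[r]&T_0\uPic^\dmd_{X,\et}\arrow[r]&T_0\uPic^\dmd_{X,v}\arrow[r]&T_0\cA.
\end{tikzcd}
\]
The right vertical map is bijective because additive power series in characteristic zero are linear. So it suffices to show that $\epsilon$ is bijective. As $\epsilon$ arises from the corresponding map over $K'$ by taking Galois invariants, we may assume that $X$ is pointed.

The group $T_0F=\varinjlim_n\Hom(p^n\G_a^+,F)$ consists of the germs of homomorphisms at $0$. By Lemma~\ref{l:descent}, \eqref{eq:rigidify} and $\Pic(\B^r)=0$, maps $p^n\B^r\to\uPic^\dmd_{X,\et}$ are the same as elements of $\Pic(X\times p^n\B^r)$. Apply Proposition~\ref{p:key} to the rigid presentation $\Spa(K)=\varprojlim_np^n\B^r$. It identifies the germs of maps $(\B^r,0)\to(\uPic^\dmd_{X,\et},0)$ with convergent power series in $r$ variables that have coefficients in $H^1_\an(X,\O)$ and no constant term. By the formula for $e$, this is compatible with pullback along the sum and the two projections $\B^2\to\B^1$. Germs of homomorphisms therefore correspond to series with $\phi(s+t)=\phi(s)+\phi(t)$. These are exactly the series $\xi\otimes t$, and $\xi\otimes t$ corresponds to $\epsilon(\xi)$.
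\end{proof}

\subsection{The splitting}
\begin{proof}[Proof of Theorem~\ref{t:main}.3]
Let $\Lambda\subseteq A$ be the image of $H^1_v(X,\O^+)$, and let $X_\bullet$ be the perfectoid hypercover from Lemma~\ref{l:bc}. For $\tau\in\{\qp,v\}$, the group $H^1(\O^+(X_\bullet))$ is the kernel of $H^1_\tau(X,\O^+)\to H^1_\tau(X_0,\O^+)$. Thus \ref{F:acyc} gives
\[\m\, H^1_v(X,\O^+)\subseteq H^1(\O^+(X_\bullet))\subseteq H^1_\qp(X,\O^+).\]
The $1$-coboundaries of $\O(X_\bullet)$ have finite codimension in the $1$-cocycles, so they are closed by the open mapping theorem. The surjection from the cocycles to $A$ is therefore continuous. As $\O^+(X_1)$ is open and bounded, it follows that $\Lambda$ is bounded and spans $A$. So $\|a\|=\inf\{|\lambda|:a\in\lambda\Lambda\}$ is a norm on $A$.

The value group of $K$ is dense, so there is $\varpi\in\m$ such that $c=p^\alpha/\varpi$ still satisfies $|c|<|p|^{1/(p-1)}$. Choose $\rho<1$ with $\rho^2>|\varpi|$. Like every finite-dimensional normed space, $A$ has a basis $(\theta_k)$ with $\|\sum a_k\theta_k\|\ge\rho\max_k\|a_k\theta_k\|$ for all $a_k\in K$ \cite[\S2.6]{BGR}. Rescale it so that $\rho<\|\theta_k\|<1$. Then
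\[\theta_k\in\m\Lambda\qquad\text{and}\qquad\textstyle\varpi\Lambda\subseteq\bigoplus_kK^+\theta_k.\]
By the second relation, $\cA^+$ is contained in the polydisc $\mathcal B=\bigoplus_kc\,\G_a^+\theta_k$. It is open, because $\Lambda$ is a filtered union of finitely generated lattices and these are free locally on $\Spa(K)$.

By the first relation, $\theta_k=\HT(\xi_k)$ for some $\xi_k\in H^1_\qp(X,\O^+)$. The exponential converges on $c\,\O^+$, so we can define a homomorphism
\[\mathcal B\to\uPic^\dmd_{X,v},\qquad\textstyle\sum_kct_k\theta_k\mapsto\exp\big(\sum_kct_k\xi_k\big)\quad\text{for }t_k\in\O^+(Y).\]
It is a section of $\HTlog$ by Proposition~\ref{p:HTlog}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\subsection{Representability}
\begin{proof}[Proof of Corollary~\ref{c:rep}]
By Theorem~\ref{t:main}, $(\uPic_{X,\et})^\dmd=\ker(\HTlog)$, which is a $v$-sheaf. Rigid groups in characteristic zero are smooth \cite[\S1]{Far}, and $Z\mapsto Z^\dmd$ is fully faithful on smooth rigid spaces by Lemma~\ref{l:nuO}. So the second assertion follows from Theorem~\ref{t:main}.1 in one direction and from Lemma~\ref{l:descent} in the other. If $\uPic^\dmd_{X,v}$ is a rigid group, then so is the kernel of $\HTlog$.

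Conversely, suppose that $\uPic^\dmd_{X,\et}$ is a rigid group $G$. Then $G$ is separated.\footnote{This is automatic if $K^+=\O_K$. In general, an affinoid open $U\subseteq G$ that meets the unit section contains its generic point $\Spa(K,\O_K)$. The Zariski closure of this point in $U$ has the form $\Spa(K,K_1^+)$. It lies in the unit section, because $G(K,K_1^+)\to G(K,\O_K)$ is injective: by \ref{F:acyc}, line bundles do not depend on the ring of integral elements. So the unit section is closed.} The map $[p^n]\colon G\to G$ is \'etale, since it multiplies invariant differentials by $p^n$. Let $P_n\subseteq\uPic^\dmd_{X,v}$ be the preimage of $p^{-n}\mathcal B$. These open subgroups exhaust $\uPic^\dmd_{X,v}$, and $P_0\cong G\times\mathcal B$ is a smooth rigid space.

Choose a perfectoid $v$-cover $Y\to p^{-n}\mathcal B$ that lifts to a map $s\colon Y\to P_n$. The sections $s$ and $p^ns$ identify the base change of $[p^n]\colon P_n\to P_0$ to $Y$ with $[p^n]\times\id\colon G\times Y\to G\times Y$. A morphism of $v$-sheaves is separated and \'etale if it is so $v$-locally on the target \cite[Proposition~10.11]{Dia}. Hence $P_n$ is \'etale over $P_0$, and so it is a smooth rigid space by \ref{F:dia}. The union of the $P_n$ is a rigid group representing $\uPic^\dmd_{X,v}$.
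\end{proof}

Together with Theorem~\ref{t:main}.2, this also proves Theorem~\ref{t:intro-v}.

\begin{thebibliography}{99}

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. \textbf{261}, Springer, 1984.

\bibitem{Far} L.~Fargues, \emph{Groupes analytiques rigides $p$-divisibles}, Math. Ann. \textbf{374} (2019), 723--791.

\bibitem{Gerth} L.~Gerth, \emph{A Hodge--Tate decomposition with rigid analytic coefficients}, arXiv:2411.07366.

\bibitem{Gru} L.~Gruson, \emph{Th\'eorie de Fredholm $p$-adique}, Bull. Soc. Math. France \textbf{94} (1966), 67--95.

\bibitem{Pic} B.~Heuer, \emph{Diamantine Picard functors of rigid spaces}, arXiv:2103.16557.

\bibitem{LB} B.~Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, Forum Math. Sigma \textbf{10} (2022); arXiv:2012.07918.

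\bibitem{Tors} B.~Heuer, \emph{$G$-torsors on perfectoid spaces}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 2.

\bibitem{Mod} B.~Heuer, \emph{Moduli spaces in $p$-adic non-abelian Hodge theory}, arXiv:2207.13819.

\bibitem{Simpson} B.~Heuer, \emph{A $p$-adic Simpson correspondence for smooth proper rigid varieties}, arXiv:2307.01303.

\bibitem{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem{Kiehl} R.~Kiehl, \emph{Der Endlichkeitssatz f\"ur eigentliche Abbildungen in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967), 191--214.

\bibitem{Mum} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. \textbf{59}, Princeton Univ. Press, 1966.

\bibitem{Hodge} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1.

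\bibitem{Survey} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, Int. Press, 2013, 193--227.

\bibitem{Dia} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. \textbf{207}, Princeton Univ. Press, 2020.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
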